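\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Find}{\mbox{\textsc{Find}}}
\newcommand{\Search}{\mbox{\textsc{Search}}}
\newcommand{\Split}{\mbox{\textsc{Split}}}
\newcommand{\Merge}{\mbox{\textsc{Merge}}}
\newcommand{\Link}{\mbox{\textsc{Link}}}
\newcommand{\Cut}{\mbox{\textsc{Cut}}}
\newcommand{\Oh}{\mathcal O}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title{Mergeable Dictionaries from Unsorted Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iacono and \"Ozkan proved that a partition of $n$ ordered elements can be
maintained under Find, Predecessor-Search, Split and arbitrarily interleaved
Merge in $\Oh(\log n)$ amortized time per operation. Karczmarz later gave a
much simpler proof using tries. Both proofs keep every set sorted. We give a
proof in which a set is any binary tree with the right leaves, in any order and
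of any depth. Merge puts a new root above two trees. Split is a binary search
that cuts the tree by brute force at each probe, and the two queries reduce to
Split. The structure is deterministic and uses linear space, and its analysis
rests on one inequality.
\end{abstract}

\section{Introduction}

A \emph{Mergeable Dictionary} maintains a partition of a totally ordered
universe of $n\geq 2$ elements, initially into singletons, under four
operations:

\begin{itemize}
\item $S\leftarrow\Find(x)$: Reports the set to which the element $x$ belongs.
\item $p\leftarrow\Search(S,x)$: Reports $\max\{y\in S\mid y\leq x\}$, if it
exists.
\item $(A,B)\leftarrow\Split(S,x)$: Replaces $S$ by $A=\{y\in S\mid y\leq x\}$
and $B=S\setminus A$.
\item $C\leftarrow\Merge(A,B)$: Replaces $A$ and $B$ by $C=A\cup B$, however
their elements interleave.
\end{itemize}

The main theorem of Iacono and \"Ozkan~\cite{IO} is that any $m$ such
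operations can be executed in $\Oh(m\log n)$ total time in the worst case. We
reprove it as Theorem~\ref{thm:main}, for every $m$ and without using any
outside result. As in~\cite{IO}, the position of each element in the universe
is known in advance.

We begin with the idea and its relation to earlier work.
Section~\ref{sec:trees} defines the trees, Section~\ref{sec:ds} implements the
four operations, and Section~\ref{sec:analysis} bounds their cost.

\subsection{High-Level Description}

An interleaved \Merge{} is difficult only if its output has to be sorted. We
make the two input trees the children of a new root and record the minimum and
maximum there. Such a tree can be cut at a key by brute force: delete the nodes
that have elements on both sides of the key, and gather the remaining subtrees
into two trees.

A cut may delete many nodes, and in general it gains nothing in return.
Suppose, however, that the tree lies in a dyadic interval and we cut at the
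midpoint. Then every deleted node had elements in both halves, whereas every
node that replaces one lies within a single half. Intervals can be halved only
$\Oh(\log n)$ times, so such a cut pays for itself. To split at an arbitrary
key we perform a binary search for it, and this uses only midpoint cuts.

\subsection{Relationship to existing work}

\subsubsection{Segment Merging}

Farach and Thorup~\cite{FT} merge two search trees by splitting them into
non-interleaved segments and joining these in order, which takes
$\Oh(\log^2 n)$ amortized time. Iacono and \"Ozkan~\cite{IO} remove a logarithm
by weighting elements by their adjacent gaps and adding finger operations to
biased skip lists. Bille, Ettienne and G{\o}rtz~\cite{BEG} shorten this approach
using biased search trees, and also allow a whole set to be shifted. We use no
segments, weights or biased structures.

\subsubsection{Tries}

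The closest work, and the simplest earlier proof that we know, is that of
Karczmarz~\cite{Kar}; see also the account in~\cite[Section~3]{Cac}. Each set
is a binary trie. \Split{} copies a path, \Merge{} overlays two tries
recursively, and the potential is the number of trie nodes. Recursive merging
of compressed tries appears earlier in~\cite{OG}, and the technique is known
in programming contests as segment tree merging.

We take from the trie solution the idea of measuring progress against fixed
dyadic intervals, and our structure can be viewed as a compressed trie whose
merges have been postponed. The trie proof is already short, but three parts
of it become unnecessary.

\begin{itemize}
\item \emph{The invariant.} Each trie operation must output the one tree
prescribed for its set. Here there is no condition on order, shape or depth to
establish or preserve.
\item \emph{Separate algorithms for the operations.} In a trie, \Search{},
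\Split{} and \Merge{} each have their own traversal. Here \Merge{} is a single
step and \Search{} is a call to \Split{}.
\item \emph{The refinements.} The plain tries of $n$ singletons have
$\Theta(n\log n)$ nodes, which is both their space and their initial potential.
It takes a further step to remove the resulting additive term from the time
bound, and a second, compressed implementation to reach linear space. Here
the initial potential is zero and there are never more than $n-1$ internal
nodes.
\end{itemize}

One property is given up. In~\cite{IO,Kar}, each individual \Find{}, \Search{}
and \Split{} takes $\Oh(\log n)$ time, while a single \Merge{} may be slow.
Here each \Merge{} takes $\Oh(1)$ time, while any of the other three may be
slow. The main theorem bounds only the total time, so it is unaffected.

\subsubsection{Lazy Data Structures}

Our other ingredients also have precedents. Melding two heaps by placing a
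dummy root above them is due to Cheriton and Tarjan~\cite{CT}. Sorting only as
queries demand is the principle of deferred data structures~\cite{KMR} and of
lazy search trees~\cite{SW}, whose merge requires disjoint key ranges. Charging
work to an object's descent through ranges of halving length is how radix heaps
are analyzed~\cite{AMOT}. Paying for a long path by restructuring it is familiar
from splay trees~\cite{ST}. We know of no earlier use of this combination for
Mergeable Dictionaries.

\subsection{Future Work}

Our intervals are fixed in advance, so the proof does not cover two later
extensions of the problem, namely shifts~\cite{BEG} and dynamic
universes~\cite{Kar}. It would be interesting to know whether unsorted trees
simplify those results too.

\section{Unsorted Trees}
\label{sec:trees}

A \emph{tree} is either empty, or a \emph{leaf} holding one element, or a
\emph{node} with two nonempty subtrees. Thus ``node'' always means an internal
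node. We identify a tree with the set of elements at its leaves, which may
appear in any order. Leaves and nodes have parent pointers. Each node $v$ stores
the smallest and largest elements below it, $\min(v)$ and $\max(v)$. We say that
$v$ \emph{straddles} $c$ if $\min(v)\leq c<\max(v)$. Trees are changed by two
operations only.

\paragraph{Link}
$\Link(A,B)$ returns a new node with subtrees $A$ and $B$, in $\Oh(1)$ time. If
one argument is empty, it returns the other and creates no node.

\paragraph{Cut}
$\Cut(T,c)$ deletes the nodes of $T$ that straddle $c$, working down from the
root. This finds them all, since the parent of a straddling node also straddles.
Each remaining tree has all its elements at most $c$, or all greater than $c$.
We link the trees of the first kind into one tree $L$ and those of the second
kind into one tree $R$, in any order, and return $(L,R)$.

\medskip
Only roots are ever created or deleted. Hence \emph{the subtree of a node does
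not change during the node's lifetime}.

\begin{lemma}
\label{lem:cut}
A \Cut{} that deletes $k$ nodes takes $\Oh(k+1)$ time. If $k=0$, it creates no
node and one of $L,R$ is empty. If $k\geq1$, it creates $k-1$ nodes.
\end{lemma}

\begin{proof}
If $k=0$, all of $T$ lies on one side of $c$. Otherwise both $L$ and $R$ are
nonempty. Each deletion turns one tree into two, so $k+1$ trees remain, and
$k-1$ links reduce them to two. The work is constant for each deleted node and
each remaining tree.
\end{proof}

\section{Our Data Structure}
\label{sec:ds}

Identify the elements with their positions $1,\ldots,n$. (A search or split key
from outside the universe is first replaced by the number of elements not
exceeding it, found by binary search in $\Oh(\log n)$ time.) Each set is stored
as a tree. A nonempty set is named by a header that points to its current root
and is pointed to by that root. An array gives the leaf of each element.
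Initially there are $n$ leaves and no nodes.

\subsection{Blocks}

Let $h=\lceil\log_2(n+1)\rceil$. The interval $\{0,\ldots,2^h-1\}$ is the
\emph{block of level $h$}. For $r\geq1$, the lower and upper halves of a block
of level $r$ are \emph{blocks of level $r-1$}. A block of level $0$ is a single
integer. Blocks are passed as pairs of endpoints and are not stored.

\subsection{The \Split{} Operation}

To perform $\Split(S,x)$, call the following procedure on the tree of $S$ and
the block of level $h$. In every call, $I$ is a block with $T\subseteq I$ and
$x\in I$.

\medskip
\noindent$\underline{\Split(T,x,I)}$:
\begin{enumerate}
\item If $I=\{x\}$, return $(T,\emptyset)$.
\item Let $I_0$ and $I_1$ be the lower and upper halves of $I$, and let
$(L,R)\leftarrow\Cut(T,\max I_0)$.
\item If $x\in I_0$, let $(A,B)\leftarrow\Split(L,x,I_0)$ and return
$(A,\Link(B,R))$.\\
If $x\in I_1$, let $(A,B)\leftarrow\Split(R,x,I_1)$ and return
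$(\Link(L,A),B)$.
\end{enumerate}

\paragraph{Correctness}
In Step~1 we have $T\subseteq\{x\}$. After Step~2 we have $L\subseteq I_0$ and
$R\subseteq I_1$. So if $x\in I_0$, every element of $R$ is greater than $x$,
and if $x\in I_1$, every element of $L$ is smaller than $x$. The other tree is
split correctly by induction on the level.

\subsection{The \Merge{}, \Search{}, and \Find{} Operations}

\begin{itemize}
\item $\Merge(A,B)$: Return $\Link(A,B)$.
\item $\Search(S,x)$: Split the tree of $S$ at $x$ into $(A,B)$. Read the answer
$\max A$ at the root of $A$; there is none if $A$ is empty. Make $\Link(A,B)$
the tree of $S$.
\item $\Find(x)$: Climb from the leaf $x$ to the root to learn the set $S$. Call
$\Search(S,x)$, whose only purpose is to pay for the climb, and return $S$.
\end{itemize}

\section{Analysis of the Data Structure}
\label{sec:analysis}

We show that the running time is governed by the number of deleted nodes, and
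bound this number with a potential function.

\subsection{The Potential Function}

The \emph{rank} of a node is the level of the smallest block containing all the
elements below it. It is at most $h$, and it is fixed for the lifetime of the
node. Let
\[
\Phi=\sum_{\text{nodes }v}\operatorname{rank}(v).
\]
Initially $\Phi=0$, and always $\Phi\geq0$. We write $\Delta\Phi$ for the change
in $\Phi$ caused by an operation.

\subsection{The Analysis of the \Split{} Operation}

\begin{lemma}
\label{lem:split}
A \Split{} that deletes $K$ nodes takes $\Oh(K+h)$ time and has
$\Delta\Phi\leq h-K$.
\end{lemma}

\begin{proof}
There is one call at each level, and the call at level $0$ changes nothing.
Consider the call on a block $I$ of level $r\geq1$, and let its \Cut{} delete
$k$ nodes. Apart from the recursion, the call performs this \Cut{} and one
\Link{} in Step~3. By Lemma~\ref{lem:cut} these take $\Oh(k+1)$ time. We claim
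that together they change $\Phi$ by at most $1-k$.

If $k=0$, the \Cut{} creates no node and one of $L,R$ is empty. The \Link{} of
Step~3 is applied to a subset of $L$ and a subset of $R$, so it creates no node
either, and $\Phi$ is unchanged.

Suppose $k\geq1$. Each deleted node lies in $I$ and has elements in both halves
of $I$, so its rank is exactly $r$. Each of the $k-1$ nodes created by the
\Cut{} lies in one half of $I$, so its rank is at most $r-1$. Step~3 creates at
most one node, which lies in $I$ and so has rank at most $r$. The change in
$\Phi$ is therefore at most
\[
-kr+(k-1)(r-1)+r\;=\;1-k .
\]
This proves the claim. Summing over $r=1,\ldots,h$ proves the lemma.
\end{proof}

\subsection{The Analysis of the \Merge{}, \Search{}, and \Find{} Operations}

\begin{lemma}
\label{lem:all}
If any one of the four operations deletes $K$ nodes, then it takes $\Oh(K+h)$
time and has $\Delta\Phi\leq 2h-K$.
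\end{lemma}

\begin{proof}
Apart from the climb in \Find{}, each operation consists of at most one \Split{}
and at most one further \Link{}. Lemma~\ref{lem:split} covers the former. The
latter takes $\Oh(1)$ time and adds at most $h$ to $\Phi$.

It remains to bound the climb in $\Find(x)$. Since $x\in S$, the \Split{} that
follows passes $x$ down to the call on the block $\{x\}$. At that moment the
leaf $x$ is a tree by itself. A node keeps its subtree as long as it exists, so
every node visited by the climb has been deleted. The climb therefore visited at
most $K$ nodes.
\end{proof}

The theorem of Iacono and \"Ozkan follows by summation.

\begin{thm}
\label{thm:main}
There is a deterministic Mergeable Dictionary that, starting from $n$
singletons, performs any sequence of $m$ \Find{}, \Search{}, \Split{} and
\Merge{} operations in $\Oh(m\log n)$ worst-case total time, using $\Oh(n)$
space.
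\end{thm}

\begin{proof}
Let $D$ be the total number of nodes deleted. The potential starts at $0$, so by
Lemma~\ref{lem:all} its final value satisfies $0\leq\Phi\leq 2hm-D$. Hence
$D\leq2hm$, and by the same lemma the total time is $\Oh(D+hm)=\Oh(m\log n)$.
The space bound holds because a forest with $n$ leaves, in which every node has
two children, has at most $n-1$ nodes.
\end{proof}

\end{document}
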